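\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm,booktabs}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[round]{natbib}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bth}{\boldsymbol{\theta}}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\ALG}{ALG}
\DeclareMathOperator{\LP}{LP}
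\DeclareMathOperator{\Rev}{Rev}
\DeclareMathOperator{\Var}{Var}

\title{A Tight $1/2$-Approximation for Joint Inventory Stocking\\
and Assortment Personalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a firm that stocks a limited number of units and then
decides which in-stock products to show to each arriving customer.
Under multinomial logit (MNL) choice, the best known approximation
factors are about $0.316$ when the number of customers is known and
about $1/4$ when it is random. We give a polynomial-time
$1/2$-approximation. It allows a different Markov chain choice model
for every customer type, a random number of customers,
Markov-correlated types, and dynamic prices. Under Markov chain
choice, no larger constant is achievable unless
$\mathrm{NP}=\mathrm{RP}$. The algorithm places the threshold
equation of El Housni and Hennebelle, designed for one customer and
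random availability, inside single-product dynamic programs. A
coupling argument shows that one factor of two pays for both the
stocking decision and the online decisions. The same method gives
$1/2-\varepsilon$ under any fixed number of budget constraints.
\end{abstract}

\section{Introduction}\label{sec:intro}

A retailer with limited storage makes two kinds of decisions. Before
the season, it divides its capacity among products. During the
season, it observes each arriving customer and chooses which of the
remaining products to show. The decisions are linked: the value of a
unit depends on the customers to whom it will be shown, and a good
assortment depends on what is left. \citet{bai2025} formulated this
joint problem and gave the first constant-factor approximation under
the multinomial logit (MNL) model. It has since been studied under
the name \emph{dynamic assortment personalization}
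\citep{sun2024,feldman2026}.

Each decision is well understood in isolation. With one MNL customer
of random type, the stocking decision admits a $1/2$-approximation
\citep{udwani2025,elhousni2026}. With given inventories, the online
decisions admit a $1/2$-approximation even for type-dependent
revenues \citep{rusmevichientong2020}. Existing algorithms for the
joint problem lose one factor at each stage, and the two losses
multiply. This leaves a basic question: can the joint problem be
approximated as well as its single-customer case?

We answer this question affirmatively. Our starting point is the
threshold argument of \citet{elhousni2026}. They consider one MNL
customer for whom product $i$ has revenue $r_i$, has weight $v_i$,
and is available with probability $y_i$. Without a display limit,
their policy shows the available products whose revenue is at least
the solution of
\begin{equation}\label{eq:source}
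    \tau=\sum_i y_i\frac{v_i}{1+v_i}(r_i-\tau)^+ .
\end{equation}
An LP relaxation is worth at most $2\tau$, and the policy earns at
least $\tau$ if the availabilities are negatively associated. This
result cannot simply be applied period by period, because sales make
the remaining inventories dependent, and possibly positively
correlated. We show that negative association is needed only at the
start of the season.

\subsection{Problem description}\label{sec:model}

There are $n$ products, indexed by $[n]=\{1,\ldots,n\}$, and an
integer capacity $K$. We use a model broad enough to contain all of
our applications. All data are rational and listed explicitly.

\paragraph{Demand.}
The season follows a Markov chain on a set $[m]$ of \emph{demand
states}. It starts in state $1$, moves from $j$ to $k$ with
probability $P_{jk}$, and ends after $j$ with probability
$1-\sum_kP_{jk}$. A state records the current period, so we assume
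$P_{jk}=0$ unless $k>j$. Let $\lambda_j$ be the probability that $j$
is visited, and let $T\le m$ be the largest number of states that a
season can visit. One customer arrives in each visited state, and
the firm observes the state before acting.

\paragraph{Offers and choices.}
In state $j$, the firm picks for each product $i$ an \emph{offer}
$o=(r_o,\theta_o)$ from a finite menu
$\cO_{ij}\subset\RR_+\times[0,1]$. Here $r_o$ is a price and
$\theta_o$ is an acceptance probability. Every menu contains the
\emph{null offer} $(0,0)$, which is mandatory for a product that is
out of stock.

The customer follows a random walk on the products, with initial
probabilities $(\beta_{ij})_{i\in[n]}$ and transition matrix
$\rho_j$. Both are substochastic, and the missing probability is
that of leaving. We assume that the walk leaves almost surely from
every product. On each visit to a product with offer $o$, the
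customer independently accepts with probability $\theta_o$. At the
first acceptance she buys one unit, pays $r_o$, and departs. The
walks and acceptance draws are independent across customers and
independent of the demand states. A state with $\beta_{ij}=0$ for
all $i$ represents the absence of a customer.

With menus $\{(0,0),(r_{ij},1)\}$, the firm is choosing an
assortment, and the customer follows the Markov chain choice model
of \citet{blanchet2016}, which contains MNL. General menus give the
pricing model of \citet{dong2019} with finitely many prices.

\paragraph{The firm's problem.}
The firm chooses initial inventories $\bc\in\ZZ_+^n$ and a policy
$\pi$ that may use the entire observed history. There is no
replenishment. Writing $R(\bc,\pi)$ for the expected total revenue,
the optimal value is
\begin{equation}\tag{\sf Joint}\label{eq:joint}
    \OPT=\max_{\bc\in\ZZ_+^n:\ \sum_ic_i\le K}\ \max_\pi\ R(\bc,\pi).
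\end{equation}
No product sells more than $T$ units, so we restrict attention to
$\bc\in\{0,\ldots,T\}^n$.

\subsection{Our contributions}

Our main result is an algorithm for the joint problem whose
guarantee equals the one known for a single MNL customer.

\begin{theorem}\label{thm:main}
A randomized polynomial-time algorithm computes initial inventories
and a policy for the \ref{eq:joint} problem with expected revenue at
least $\frac12\OPT$. The capacity constraint holds with probability
one.
\end{theorem}

The constant cannot be improved for this model. To certify this,
Appendix~\ref{app:tight} gives a reduction of a standard kind that
uses only one customer. Thus limited inventories, long horizons, and
correlated demand have no cost in the approximation factor.

\paragraph{Threshold policy.}
We solve a compact LP and round its expected inventories by pivotal
sampling. A backward recursion then computes one value function per
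product and one threshold per product and demand state. The
thresholds solve a version of~\eqref{eq:source} in which revenues
are net of opportunity costs and availability refers to the
\emph{initial} inventories. In the assortment case, a product is
shown when its price exceeds its threshold plus the opportunity cost
of one of its remaining units. The algorithm uses no simulation.

The main new step is Lemma~\ref{lem:correlation}. Rounding adds at
most one unit to each product. Until that product makes its first
sale, the extra unit has no effect on any other product. After that
sale, the product holds no more than it would have started with had
we rounded down. These two facts carry the one consequence of
negative association that we need through the whole season.

\paragraph{\underline{Applications:}}
Table~\ref{tab:results} compares the resulting guarantees with
earlier work. Its entries are approximation factors for the joint
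problem. Some earlier analyses compare with a fluid or offline upper
bound on $\OPT$; we make no claim against those benchmarks.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{@{}lcc@{}}
\toprule
\textbf{Application}&\textbf{Previous guarantee}&\textbf{Our guarantee}\\
\midrule
MNL, known horizon$^1$&$\frac12(1-\frac1e)-\varepsilon$&$\frac12$\\
MNL, arbitrary horizon distribution$^1$&$\frac14-\varepsilon$&$\frac12$\\
Markov chain choice, known horizon$^2$&$0.486\,\alpha$&$\frac12$\\
Markov chain choice, arbitrary horizon distribution&?&$\frac12$\\
Stocking and dynamic pricing&?&$\frac12$\\
Placement and fulfillment$^3$&$\frac12\bigl(1-(1-\frac1d)^d\bigr)$&$\frac12$\\
MNL with a budget, known horizon$^1$&$\frac13(1-\frac1e)-\varepsilon$&$\frac12-\varepsilon$\\
MNL with a budget, arbitrary horizon distribution$^1$&$\frac16-\varepsilon$&$\frac12-\varepsilon$\\
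\bottomrule
\end{tabular}
\caption{Guarantees for joint stocking and online control.
$^1$\citet{sun2024}. $^2$\citet{feldman2026}, where $\alpha$ is an
approximation factor for the single-customer case.
$^3$\citet{epstein2024}, where $d$ bounds the number of warehouses
that can serve a request. A question mark means that we know of no
earlier constant.}
\label{tab:results}
\end{table}

\paragraph{Dynamic assortment personalization.}
For MNL types and a known horizon, \citet{bai2025} obtain
$\frac14(1-1/e)$. \citet{sun2024} raise this to
$\frac12(1-1/e)-\varepsilon$ and obtain $1/4-\varepsilon$ for
arbitrary horizon distributions. \citet{feldman2026} treat all
substitutable choice models by a reduction to the single-customer
case, losing a factor $0.486$ for known or Poisson horizons and
$0.4328$ for horizons with increasing failure rate. We obtain $1/2$
for Markov chain types and every horizon distribution with finite
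support (Corollary~\ref{cor:dap}).

\paragraph{Pricing and fulfillment.}
The same factor holds when the firm also sets personalized prices
(Corollary~\ref{cor:dap}), and when it splits one item among
warehouses before fulfilling requests online
(Corollary~\ref{cor:placement}).

\paragraph{Budget constraints.}
When units have different sizes or costs, the factors of
\citet{sun2024} fall to about $0.211$ and $0.167$. We obtain
$1/2-\varepsilon$ for any fixed number of such constraints
(Theorem~\ref{thm:budget}).

\subsection{Related work}

\paragraph{Assortments under random availability.}
\citet{elhousni2023} introduced the single-customer problem with MNL
types. \citet{udwani2025} obtained $1/2-\varepsilon$ for it, and
\citet{desir2020} obtained the same factor for one Markov chain
type. \citet{elhousni2026} obtain $1/2$ for MNL types
from~\eqref{eq:source}, building on threshold rules for prophet
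inequalities \citep{samuelcahn1984,goyal2023}. We take from their
paper the threshold equation, the split of revenue into threshold
and surplus, and the use of negative association through pivotal
sampling. A correlation gap of two for MNL revenue is due to
\citet{ahmadnejadsaein2025}.

\paragraph{Online control with given inventories.}
Decomposition into single-product dynamic programs is a standard
technique \citep{liu2008,alaei2012,gallego2015}, as are LP
relaxations that track the inventory distribution of an online
policy \citep{papadimitriou2021}. \citet{jiang2023} gives guarantees
under Markov-correlated arrivals.

The closest work in this stream is by \citet{zhang2026}. By
continuing the customer's walk past her purchase, they prove a
static $1/2$ bound for Markov chain choice with independent
availabilities. Our Lemma~\ref{lem:blocking} rests on the same
device, and our LP, like theirs, caps sales in each inventory state
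by singleton purchase probabilities. Their dynamic model has given
capacities and multi-day stays, which we do not consider, and one
known customer type per period. They keep virtual inventories
independent by discarding stock, obtaining $1/2$ under MNL and
$\frac12(1-1/e)$ under Markov chain choice. We allow the inventories
to become dependent, which lets us handle random types and general
chains without further loss.

\paragraph{Stockout-based substitution.}
A separate literature requires every in-stock product to be shown
\citep{mahajan2001,aouad2018,sunudwani2026}. Our results do not
address that setting. We do use a sample-path monotonicity property
of the kind established by \citet{mahajan2001}. Comparing runs that
differ by one unit is also familiar from online matching
\citep{karp1990}.

\vspace{2mm}
\underline{Organization:}
Section~\ref{sec:main} proves Theorem~\ref{thm:main}.
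Sections~\ref{sec:applications} and~\ref{sec:budget} treat the
applications, and Appendix~\ref{app:tight} proves tightness.

\section{Main result}\label{sec:main}

Section~\ref{sec:blocking} measures how much the other products
interfere with a given one. Section~\ref{sec:lp} turns this measure
into an LP upper bound. Section~\ref{sec:policy} defines the policy
and a quantity $\Gamma$ with $\LP\le2\Gamma$.
Section~\ref{sec:revenue} shows that the policy earns at least
$\Gamma$.

\paragraph{Notation.}
We use $i,l$ for products, $j,k$ for demand states, $c$ for
inventory levels, and $o$ for offers. Vectors are compared
coordinatewise, $\mathbf e_l$ is the $l$th unit vector, and
$\bc_{-l}$ is $\bc$ without coordinate $l$. A random vector is
\emph{negatively associated} if any two nondecreasing functions of
disjoint sets of its coordinates have nonpositive covariance.

\subsection{Blocking probabilities}\label{sec:blocking}

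Fix a demand state and omit its index. Give every step of the walk
an independent uniform mark in $(0,1]$, and let the walk run until
it leaves, regardless of any purchase. Let $\bth\in[0,1]^n$ list the
acceptance probabilities of the offers. A step at product $i$ is
\emph{successful} if its mark is at most $\theta_i$. The customer
buys at the first successful step. Let $\phi(i,\bth)$ be the
probability that she buys $i$.

Let $a_l$ be the probability that the walk visits $l$. Let $h_{il}$
be the same probability for a walk started at $i$, so $h_{ll}=1$.
Let $d_l\ge1$ be the expected number of visits to $l$ by a walk
started at $l$. Counting expected visits gives
\begin{equation}\label{eq:green}
    \bigl[(\mathrm{Id}-\rho)^{-1}\bigr]_{il}=h_{il}d_l,
    \qquad a_l=\sum_i\beta_ih_{il},
\end{equation}
so all these numbers can be computed in polynomial time. A walk at
$l$ returns to $l$ with probability $1-1/d_l$. Hence a walk started
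at $l$ has a successful step at $l$ with probability
\[
    \kappa_l(\theta_l)
    =\frac{\theta_l}{1-(1-\theta_l)(1-1/d_l)}.
\]
This function is increasing, with $\kappa_l(0)=0$ and
$\kappa_l(1)=1$. Define the \emph{blocking probability} of $l$ by
\begin{equation}\label{eq:blocking}
    b_l(\bth)=\sum_{i\ne l}\phi(i,\bth)h_{il}.
\end{equation}

\begin{lemma}\label{lem:blocking}
For every product $l$ and every $\bth$:
\begin{enumerate}
\item[(i)] $\phi(l,\bth)=\kappa_l(\theta_l)\bigl(a_l-b_l(\bth)\bigr)$;
\item[(ii)] $0\le b_l(\bth)\le a_l$;
\item[(iii)] $b_l(\bth)$ is nonincreasing in $\theta_l$ and
nondecreasing in $\theta_i$ for $i\ne l$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma$ be the first successful step at $l$, and let $\sigma'$
be the first successful step at another product; either may be
infinite. The strong Markov property at the first visit to $l$ gives
$\PP(\sigma<\infty)=a_l\kappa_l(\theta_l)$. Applied at $\sigma'$, it
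gives
\[
    \PP(\sigma'<\sigma<\infty)
    =\sum_{i\ne l}\phi(i,\bth)h_{il}\kappa_l(\theta_l).
\]
The difference of these probabilities is
$\PP(\sigma<\sigma')=\phi(l,\bth)$, which proves (i).

By the same argument, $b_l(\bth)$ is the probability that
$\sigma'<\sigma$ and the walk visits $l$ after step $\sigma'$. This
event requires a visit to $l$, which proves (ii). For a fixed marked
walk, lowering $\theta_l$ can only delay $\sigma$, and raising
another $\theta_i$ can only advance $\sigma'$. Both changes preserve
the event, which proves (iii).
\end{proof}

From now on we add the demand state as a last subscript, writing
$a_{lj}$, $h_{ilj}$, $\kappa_{lj}$, and $b_{lj}$.

\subsection{LP relaxation}\label{sec:lp}

The relaxation has nonnegative variables $\mu_{ijc}$ for
$0\le c\le T$, and $p_{ijc}$ and $x_{ijco}$ for $1\le c\le T$ and
$o\in\cO_{ij}$. We set $p_{ij0}=p_{ij,T+1}=0$.
\begin{align}
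\LP=\max\quad
 &\Rev(\bx):=\sum_{i,j,c,o}r_o\kappa_{ij}(\theta_o)x_{ijco}\notag\\
\text{s.t.}\quad
 &p_{ijc}=\sum_o\kappa_{ij}(\theta_o)x_{ijco},\qquad
  \sum_ox_{ijco}\le a_{ij}\mu_{ijc}
  &&\forall i,j,\ c\ge1,\label{eq:sales}\\
 &\mu_{ikc}=\sum_{j<k}P_{jk}\bigl(\mu_{ijc}-p_{ijc}+p_{ij,c+1}\bigr)
  &&\forall i,c,\ k\ge2,\label{eq:flow}\\
 &\sum_c\mu_{i1c}=1&&\forall i,\label{eq:initial}\\
 &\sum_{i\ne l}h_{ilj}\sum_cp_{ijc}\le\lambda_ja_{lj}
  &&\forall l,j,\label{eq:customer}\\
 &\sum_{i,c}c\,\mu_{i1c}\le K.\label{eq:capacity}
\end{align}
A \emph{plan} is a nonnegative solution of
\eqref{eq:sales}--\eqref{eq:customer}. It need not satisfy the
capacity constraint~\eqref{eq:capacity}.

Consider a policy started from a possibly random inventory vector.
Let $\one_j$ indicate that state $j$ is visited. On this event, let
$I_{ij}$ be the inventory of $i$ on arrival, let $O_{ij}$ be its
offer, and let $\bth_j$ be the vector of acceptance probabilities.
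Set
\begin{equation}\label{eq:induced}
\begin{aligned}
    \mu_{ijc}&=\EE\bigl[\one_j\one\{I_{ij}=c\}\bigr],\\
    x_{ijco}&=\EE\bigl[\one_j\one\{I_{ij}=c,\ O_{ij}=o\}
             \bigl(a_{ij}-b_{ij}(\bth_j)\bigr)\bigr],
\end{aligned}
\end{equation}
and define $p_{ijc}$ by the equality in~\eqref{eq:sales}.

\begin{lemma}\label{lem:lp}
The values~\eqref{eq:induced} form a plan, and $\Rev(\bx)$ is the
policy's expected revenue. In particular, $\OPT\le\LP$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:blocking}(ii) gives nonnegativity and the inequality
in~\eqref{eq:sales}. By Lemma~\ref{lem:blocking}(i),
$\kappa_{ij}(\theta_o)x_{ijco}$ is the probability of selling $i$ in
state $j$, from inventory $c$, under offer $o$. Thus $\Rev(\bx)$ is
the expected revenue, and $\mu_{ijc}-p_{ijc}+p_{ij,c+1}$ is the
probability of leaving $j$ with $c$ units of $i$. The next demand
state depends only on $j$, which gives~\eqref{eq:flow}.
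Constraint~\eqref{eq:initial} holds because state $1$ is always
visited. By~\eqref{eq:blocking},
\begin{equation}\label{eq:induced_blocking}
    \sum_{i\ne l}h_{ilj}\sum_cp_{ijc}
    =\EE\bigl[\one_j\,b_{lj}(\bth_j)\bigr],
\end{equation}
and Lemma~\ref{lem:blocking}(ii) gives~\eqref{eq:customer}. Finally,
a feasible initial vector satisfies~\eqref{eq:capacity}.
\end{proof}

\subsection{Threshold policy}\label{sec:policy}

Fix $\by\in[0,T]^n$. An \emph{admissible rounding} of $\by$ is a
negatively associated random vector $\bC$ with
$C_i\in\{\lfloor y_i\rfloor,\lceil y_i\rceil\}$ and $\EE[C_i]=y_i$,
drawn independently of all demand. Let $\bC$ be such a vector. Its
marginal distributions are determined by $\by$.

We process the states in the order $j=m,\ldots,1$. Suppose that the
functions $V_{ik}:\{0,\ldots,T\}\to\RR$ are defined for all $k>j$.
Define the continuation value and the opportunity cost by
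\[
    W_{ij}(c)=\sum_{k>j}P_{jk}V_{ik}(c),\qquad
    \Delta_{ij}(c)=W_{ij}(c)-W_{ij}(c-1)\quad(c\ge1).
\]
The \emph{surplus} at a threshold $t\in\RR$ is $g_{ij}(0;t)=0$ and
\begin{equation}\label{eq:surplus}
    g_{ij}(c;t)=\max_{o\in\cO_{ij}}
    \kappa_{ij}(\theta_o)\bigl(r_o-\Delta_{ij}(c)-t\bigr)
    \qquad(c\ge1).
\end{equation}
It is nonnegative because of the null offer. The thresholds for
state $j$ solve
\begin{equation}\label{eq:threshold}
    \tau_{ij}=\sum_{l\ne i}h_{ilj}z_{lj},\qquad
    z_{ij}=\EE\bigl[g_{ij}(C_i;\tau_{ij})\bigr]
    \qquad(i\in[n]).
\end{equation}
The expectation uses the initial inventory $C_i$, however late in
the season state $j$ occurs. We then abbreviate
$g_{ij}(c)=g_{ij}(c;\tau_{ij})$ and set
\begin{equation}\label{eq:value}
    V_{ij}(c)=W_{ij}(c)+a_{ij}g_{ij}(c).
\end{equation}
For $c\ge1$, let $o_{ij}(c)$ be a maximizer in~\eqref{eq:surplus} at
$t=\tau_{ij}$ with the smallest acceptance probability. Let
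$o_{ij}(0)$ be the null offer. Write $\theta_{ij}(c)$ for the
acceptance probability of $o_{ij}(c)$. In state $j$, our policy
makes the offer $o_{ij}(I_{ij})$ for each product $i$.

\begin{remark}
For one MNL customer, assortment menus, and $\by\in[0,1]^n$, the
representation in Section~\ref{sec:dap} has $h_{il}=v_l/(1+v_l)$ for
$i\ne l$. System~\eqref{eq:threshold} becomes
$\tau_i=\sum_{l\ne i}y_l\frac{v_l}{1+v_l}(r_l-\tau_l)^+$, which
is~\eqref{eq:source} with each product's own term left out.
\end{remark}

\begin{lemma}\label{lem:fixed_point}
System~\eqref{eq:threshold} has a nonnegative solution, which can be
found by solving an LP of polynomial size.
\end{lemma}

\begin{proof}
Omit $j$ and put $G_i(t)=\EE[g_i(C_i;t)]\ge0$. Since $C_i$ takes at
most two values, $G_i$ is a maximum of at most $|\cO_i|^2$ affine
functions, with slopes in $[-1,0]$. Let $H=(h_{il})$, so that
$(H\bz)_i-z_i=\sum_{l\ne i}h_{il}z_l$. Consider the linear program
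\begin{equation}\label{eq:threshold_lp}
    \min_{\bz\in\RR^n}\ \sum_i(H\bz)_i
    \quad\text{s.t.}\quad
    z_i\ge G_i\bigl((H\bz)_i-z_i\bigr)\quad\forall i\in[n].
\end{equation}
The point $z_i=G_i(0)$ is feasible because each $G_i$ is nonnegative
and nonincreasing. All feasible points are nonnegative, so an
optimum exists. We show that all $n$ inequalities are tight at every
optimum, which gives~\eqref{eq:threshold}.

Change variables to $\mathbf s=H\bz$. By~\eqref{eq:green}, this map
is invertible, with $z_i=d_i(s_i-\sum_l\rho_{il}s_l)$. Suppose that
inequality $l$ is strict, and decrease $s_l$ slightly while fixing
the other coordinates of $\mathbf s$. Inequality $l$ still holds by
continuity. For $i\ne l$, the value $s_i$ is unchanged and $z_i$
does not decrease. The function $z\mapsto z-G_i(s_i-z)$ is
nondecreasing because $G_i$ is $1$-Lipschitz, so inequality $i$
still holds. The objective has decreased, a contradiction.
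\end{proof}

The next lemma is the usual concavity property of a single-product
dynamic program.

\begin{lemma}\label{lem:concave}
Each $V_{ij}$ is nondecreasing and concave, with $V_{ij}(0)=0$. Both
$g_{ij}(c)$ and $\theta_{ij}(c)$ are nondecreasing in $c$.
\end{lemma}

\begin{proof}
We use backward induction on $j$ and omit the indices. By the
induction hypothesis, $W(0)=0$ and $\Delta(c)$ is nonnegative and
nonincreasing. Hence $V(0)=0$ and $g$ is nondecreasing. Let
$\psi(\delta)=a\max_o\kappa(\theta_o)(r_o-\tau-\delta)$. This
function is nonnegative and nonincreasing, and $\delta+\psi(\delta)$
is nondecreasing because $a\kappa(\theta_o)\le1$. Therefore
$V(1)-V(0)\ge\Delta(1)$ and, for $c\ge2$,
\[
    V(c)-V(c-1)=\Delta(c)+\psi(\Delta(c))-\psi(\Delta(c-1))
    \in[\Delta(c),\Delta(c-1)].
\]
The increments of $V$ are thus nonnegative and nonincreasing.

We have $\theta(0)=0\le\theta(1)$. Suppose that
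$\theta(c+1)<\theta(c)$ for some $c\ge1$. By the tie-breaking rule,
$o(c)$ is strictly better than $o(c+1)$ in~\eqref{eq:surplus} at
inventory $c$. Passing to inventory $c+1$ raises the value of an
offer $o$ by $\kappa(\theta_o)(\Delta(c)-\Delta(c+1))$, which is at
least as large for $o(c)$ as for $o(c+1)$. So $o(c)$ remains
strictly better, a contradiction.
\end{proof}

The role of $\tau$ in~\eqref{eq:source} is now played by
\[
    \Gamma=\sum_i\EE[V_{i1}(C_i)].
\]

\begin{lemma}\label{lem:upper}
Every plan satisfies
\begin{align}
    \sum_{i,c}\mu_{i1c}V_{i1}(c)
    &=\sum_{i,j}\sum_{c\ge1}
      \bigl(p_{ijc}\Delta_{ij}(c)+a_{ij}\mu_{ijc}g_{ij}(c)\bigr),
      \label{eq:accounting}\\
    \Rev(\bx)&\le\Gamma+\sum_{i,c}\mu_{i1c}V_{i1}(c).
      \label{eq:upper}
\end{align}
If moreover $\sum_cc\,\mu_{i1c}=y_i$ for all $i$, then
$\Rev(\bx)\le2\Gamma$.
\end{lemma}

\begin{proof}
Multiply~\eqref{eq:flow} by $V_{ik}(c)$ and sum over $k\ge2$ and
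$c$:
\[
    \sum_{k\ge2}\sum_c\mu_{ikc}V_{ik}(c)
    =\sum_{j,c}\mu_{ijc}W_{ij}(c)
     -\sum_j\sum_{c\ge1}p_{ijc}\Delta_{ij}(c).
\]
Substituting $W_{ij}=V_{ij}-a_{ij}g_{ij}$, canceling, and summing
over $i$ gives~\eqref{eq:accounting}. Apply this identity to the
plan with no sales and $\mu_{ijc}=\lambda_j\PP(C_i=c)$.
By~\eqref{eq:threshold}, we obtain
\begin{equation}\label{eq:gamma}
    \Gamma=\sum_{l,j}\lambda_ja_{lj}z_{lj}.
\end{equation}

Now take any plan. By~\eqref{eq:surplus},
\begin{equation}\label{eq:split}
    r_o\kappa_{ij}(\theta_o)
    \le\kappa_{ij}(\theta_o)\bigl(\tau_{ij}+\Delta_{ij}(c)\bigr)
       +g_{ij}(c)\qquad(c\ge1),
\end{equation}
with equality for $o=o_{ij}(c)$. Multiply by $x_{ijco}$, sum, and
use \eqref{eq:sales} and~\eqref{eq:accounting} to get
\[
    \Rev(\bx)\le\sum_{i,j,c}p_{ijc}\tau_{ij}
                +\sum_{i,c}\mu_{i1c}V_{i1}(c).
\]
By \eqref{eq:threshold}, \eqref{eq:customer}, and~\eqref{eq:gamma},
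\begin{equation}\label{eq:threshold_sum}
    \sum_{i,j,c}p_{ijc}\tau_{ij}
    =\sum_{l,j}z_{lj}\sum_{i\ne l}h_{ilj}\sum_cp_{ijc}\le\Gamma,
\end{equation}
which proves~\eqref{eq:upper}. For the last claim, the linear
interpolation of $V_{i1}$ is concave and equals $\EE[V_{i1}(C_i)]$
at $y_i$. Jensen's inequality therefore bounds the sum
in~\eqref{eq:upper} by $\Gamma$.
\end{proof}

\subsection{Revenue guarantee}\label{sec:revenue}

We now run the threshold policy from $\bC$. The following lemma
bounds the surplus that a product loses to blocking. It does not
require negative dependence among the current inventories.

\begin{lemma}\label{lem:correlation}
For every product $l$ and demand state $j$,
\[
    \EE\bigl[\one_j\,b_{lj}(\bth_j)\,g_{lj}(I_{lj})\bigr]
    \le z_{lj}\,\EE\bigl[\one_j\,b_{lj}(\bth_j)\bigr].
\]
\end{lemma}

\begin{proof}
Condition on a path of demand states that reaches $j$ and on the
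marked walks of all customers before $j$. These are independent of
$\bC$. The inventory vector on arrival at $j$ is now a deterministic
function $\bI(\bc)$ of the initial vector $\bc$. It has two
properties.

\emph{(a) If $\bc\le\bc'$, then $\bI(\bc)\le\bI(\bc')$.}
We check that each customer preserves the order of the two inventory
vectors. By Lemma~\ref{lem:concave}, every step that is successful
in the lower run is successful in the upper run. The order could
fail only if the upper run sells a product $i$ of which both runs
hold the same quantity. Both runs then make the same offer for $i$.
The first successful step of the upper run is therefore successful
in the lower run, and no earlier step is. Hence both runs sell $i$.

\emph{(b) If the run from $\bc+\mathbf e_l$ does not sell $l$ before
$j$, then $\bI(\bc+\mathbf e_l)=\bI(\bc)+\mathbf e_l$.}
Suppose that the two inventory vectors differ by $\mathbf e_l$ when
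an earlier customer arrives. The runs have the same successful steps
at products other than $l$, and every successful step at $l$ in the
lower run is successful in the upper run. The upper run's first
successful step, if there is one, is not at $l$. The customer thus
makes the same choice in both runs, and the claim follows by
induction.

Let $b(\bc)$ be the value of $b_{lj}(\bth_j)$ in the run from $\bc$,
and write $g=g_{lj}$. Put $u=\lfloor y_l\rfloor$ and $f=y_l-u$. If
$f=0$, then $g(I_l(\bC))\le g(u)=z_{lj}$, and we are done. Otherwise
let $\delta=g(u+1)-g(u)\ge0$, so that $z_{lj}=g(u)+f\delta$, and
define
\[
    F(\bc_{-l})=b(u+1,\bc_{-l})\,\one\{I_l(u+1,\bc_{-l})=u+1\}.
\]
Since $g$ is nondecreasing, $g(I_l(\bC))\le g(u)$ unless $C_l=u+1$
and $l$ has not been sold. Hence
\begin{equation}\label{eq:one_unit}
    b(\bC)\,g(I_l(\bC))
    \le g(u)\,b(\bC)+\delta\,\one\{C_l=u+1\}\,F(\bC_{-l}).
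\end{equation}

We make two observations about $F$. First, $F$ is nondecreasing.
Suppose that its indicator equals one, and increase $\bc_{-l}$. By
(a), the indicator remains one, so the offer for $l$ in state $j$ is
unchanged. By (a) and Lemma~\ref{lem:concave}, the other acceptance
probabilities do not decrease. Lemma~\ref{lem:blocking}(iii) then
shows that $b$ does not decrease.

Second, $F(\bC_{-l})\le b(\bC)$. This is immediate if $C_l=u+1$ or
if the indicator is zero. In the remaining case, (b) shows that the
runs from $(u,\bC_{-l})$ and $(u+1,\bC_{-l})$ reach $j$ with the
same inventories of all products other than $l$. The former has the
weakly smaller acceptance probability for $l$, and therefore the
weakly larger blocking probability, by
Lemma~\ref{lem:blocking}(iii).

Negative association of $\bC$ and these observations give
\[
    \EE\bigl[\one\{C_l=u+1\}F(\bC_{-l})\bigr]
    \le f\,\EE[F(\bC_{-l})]\le f\,\EE[b(\bC)].
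\]
By~\eqref{eq:one_unit},
$\EE[b(\bC)g(I_l(\bC))]\le z_{lj}\EE[b(\bC)]$. Averaging over the
conditioning proves the lemma.
\end{proof}

\begin{lemma}\label{lem:lower}
The threshold policy, started from $\bC$, has expected revenue at
least $\Gamma$.
\end{lemma}

\begin{proof}
Take the plan~\eqref{eq:induced} induced by the policy. It uses only
offers for which~\eqref{eq:split} is an equality, so
\[
    \Rev(\bx)=\sum_{i,j}\sum_{c\ge1}
    \Bigl(p_{ijc}\bigl(\tau_{ij}+\Delta_{ij}(c)\bigr)
          +g_{ij}(c)\sum_ox_{ijco}\Bigr).
\]
For this plan, the left side of~\eqref{eq:accounting} is $\Gamma$.
Subtracting that identity gives
\begin{align*}
    \Rev(\bx)-\Gamma
    &=\sum_{i,j,c}p_{ijc}\tau_{ij}
      -\sum_{l,j}\sum_{c\ge1}g_{lj}(c)
       \Bigl(a_{lj}\mu_{ljc}-\sum_ox_{ljco}\Bigr)\\
    &=\sum_{l,j}\Bigl(z_{lj}\,\EE\bigl[\one_j\,b_{lj}(\bth_j)\bigr]
      -\EE\bigl[\one_j\,b_{lj}(\bth_j)\,g_{lj}(I_{lj})\bigr]\Bigr).
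\end{align*}
For the first sum we used the equality in~\eqref{eq:threshold_sum}
and~\eqref{eq:induced_blocking}; for the second we
used~\eqref{eq:induced} and $g_{lj}(0)=0$. Every term is nonnegative
by Lemma~\ref{lem:correlation}.
\end{proof}

It remains to round without exceeding the capacity. Given a vector
in $[0,1]^N$ with integer sum, pivotal sampling in a fixed order
draws, in polynomial time, a zero--one vector with the same sum and
with the given vector as its mean \citep{srinivasan2001}. The
sampled vector is negatively associated \citep{dubhashi2007}. We
apply this procedure to the fractional parts of $\by$, with one
dummy coordinate that brings their sum up to the nearest integer.
Discarding the dummy and adding back the integer parts gives an
admissible rounding with $\sum_iC_i\le\lceil\sum_iy_i\rceil$.

\begin{algorithm}[!htbp]
\caption{Threshold policy for joint stocking and personalization}
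\label{alg:main}
\begin{algorithmic}[1]
\State Solve the LP of Section~\ref{sec:lp} and set
       $y_i=\sum_cc\,\mu_{i1c}$ for every $i$.
\For{$j=m,\ldots,1$}
  \State Find a basic optimal solution of~\eqref{eq:threshold_lp}
         and obtain $(\tau_{ij})_{i\in[n]}$ from~\eqref{eq:threshold}.
  \State Compute $V_{ij}(c)$ and $o_{ij}(c)$ for all $i$ and $c$.
\EndFor
\State Round $\by$ to $\bC$ by pivotal sampling, and stock $C_i$
       units of each product $i$.
\State In each visited state $j$, make the offer $o_{ij}(I_{ij})$
       for each product $i$.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\ALG$ be the expected revenue of Algorithm~\ref{alg:main}.
Since $K$ is an integer, \eqref{eq:capacity} gives $\sum_iC_i\le K$.
Lemmas~\ref{lem:lp}, \ref{lem:upper}, and~\ref{lem:lower} give
\[
    \OPT\le\LP\le2\Gamma\le2\ALG.
\]

The algorithm solves $m+1$ linear programs with polynomially many
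variables and constraints. We check that the numbers in the
recursion stay short. The constraint matrix
of~\eqref{eq:threshold_lp} depends only on the input and $\by$.
Earlier iterations enter only through its right-hand side, which is
affine in the opportunity costs. By Cramer's rule, each iteration
multiplies a common denominator of the computed values by an integer
whose length is bounded by a fixed polynomial in the input size. The
values themselves are at most $\max\{n,T\}$ times the largest price.
The running time is therefore polynomial.
\end{proof}

\section{Personalization, pricing, and fulfillment}
\label{sec:applications}

\subsection{Dynamic assortment personalization and pricing}
\label{sec:dap}

\paragraph{Model.}
The number of customers $N$ has a known distribution on
$\{0,\ldots,\bar N\}$. Customer $t$ has type $s$ with probability
$\nu_{st}$, independently of $N$ and of the other customers. Each
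type has its own MNL or Markov chain choice model, and revenues may
depend on the product, the type, and the period. The firm stocks at
most $K$ units and chooses an assortment after seeing each type. In
the pricing version, it also chooses a price for every displayed
product from a finite list. Under MNL, each listed price comes with
its own preference weight.

\begin{corollary}\label{cor:dap}
With or without pricing, this problem has a randomized
$1/2$-approximation whose running time is polynomial in the input
size and $\bar N$.
\end{corollary}

\begin{proof}
Create an initial state without a customer, regarded as period $0$,
and one state $(t,s)$ for each period $t\ge1$ with $\PP(N\ge t)>0$
and each type $s$. From any state of period $t-1$, move to $(t,s)$
with probability $\PP(N\ge t\mid N\ge t-1)\,\nu_{st}$. This
reproduces the arrivals and the firm's information.

Markov chain types are already in the form of
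Section~\ref{sec:model}. For an MNL type with exit weight one,
choose $\bar v_i>0$ at least as large as every weight of product
$i$, and put $Z=1+\sum_i\bar v_i$. Let every step of the walk,
including the first, go to $i$ with probability $\bar v_i/Z$ and
leave with probability $1/Z$. Represent price $r$ with weight $v$ by
the offer $(r,v/\bar v_i)$. If the chosen weights are $(v_i)$, each
step ends in a purchase of $i$ with probability $v_i/Z$ and in
departure with probability $1/Z$. The customer thus buys $i$ with
probability $v_i/(1+\sum_lv_l)$. Theorem~\ref{thm:main} now applies.
\end{proof}

Letting the transition to $(t,s)$ depend on the preceding state
covers Markov-correlated types as well.

\subsection{Inventory placement and fulfillment}

\paragraph{Model.}
As in \citet{epstein2024}, a firm splits $K$ units of one item among
$n$ warehouses. Requests then arrive according to the demand chain
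of Section~\ref{sec:model}, which includes requests that are
independent over time. A request in state $j$ may be rejected, or
served from a nonempty warehouse $i$ for reward $r_{ij}\ge0$.

\begin{corollary}\label{cor:placement}
Joint placement and online fulfillment has a randomized
polynomial-time $1/2$-approximation.
\end{corollary}

\begin{proof}
Treat warehouses as products with menus $\{(0,0),(r_{ij},1)\}$, and
let the walk of every request visit $1,\ldots,n$ in order. Showing a
nonempty set serves the request from its first warehouse, and
showing the empty set rejects it. The two problems therefore have
the same attainable decisions and rewards, and
Theorem~\ref{thm:main} applies.
\end{proof}

\section{Budget constraints}\label{sec:budget}

\paragraph{Model.}
Replace the capacity constraint in the \ref{eq:joint} problem by
$\sum_iw_{ei}c_i\le B_e$ for $e\in[q]$, where all weights and
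budgets are nonnegative. Let $\OPT_{\mathrm B}$ be the optimal
value.

\begin{theorem}\label{thm:budget}
For every fixed $q$ and $\varepsilon>0$, a randomized
polynomial-time algorithm always satisfies the budgets and has
expected revenue at least $(\frac12-\varepsilon)\OPT_{\mathrm B}$.
\end{theorem}

\paragraph{Our solution.}
We use partial enumeration, as is standard for submodular
maximization under knapsack constraints \citep{kulik2013}. We guess
the inventories of the most valuable products and round the others
independently. Inequality~\eqref{eq:upper} holds for every initial
vector, so it bounds the revenue lost on the rare outcomes that
exceed a budget.

\begin{proof}[Proof of Theorem~\ref{thm:budget}]
We prove the factor $1/2-2\varepsilon$ for $\varepsilon<1/4$; the
theorem follows by rescaling $\varepsilon$. Put
$\delta=\varepsilon^3/(4q)$ and
$M=\lceil q/(\varepsilon\delta)\rceil$.

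\emph{Enumeration.}
Enumerate all sets $S$ of $\min\{M,n\}$ products and all inventories
$(\bar c_i)_{i\in S}\in\{0,\ldots,T\}^S$ whose residual budgets
$B'_e=B_e-\sum_{i\in S}w_{ei}\bar c_i$ are nonnegative. Call
$i\notin S$ \emph{large} if $w_{ei}>\delta B'_e$ for some $e$.
Writing $y_i=\sum_cc\,\mu_{i1c}$, maximize $\Rev(\bx)$ over plans
that satisfy
\[
    y_i=\bar c_i\ \ (i\in S),\qquad
    y_i=0\ \ (i\text{ large}),\qquad
    \sum_{i\notin S}w_{ei}y_i\le(1-\varepsilon)B'_e\ \ (e\in[q]).
\]
Keep the guess and the plan of largest value.

We claim that this value is at least
$(1-2\varepsilon)\OPT_{\mathrm B}$. Take an optimal solution, let
$S$ contain the products from which it earns the most, and let
$\bar c_i$ be their inventories. This solution stocks at most
$q/\delta$ large products, each of which earns at most
$\OPT_{\mathrm B}/M$. In its induced plan, replace the variables of
each large product by the empty solution, in which
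$\mu_{ij0}=\lambda_j$ and all other variables are zero. This loses
at most $\varepsilon\OPT_{\mathrm B}$. For every other $i\notin S$,
average its variables with the empty solution, with weights
$1-\varepsilon$ and $\varepsilon$. This loses at most
$\varepsilon\OPT_{\mathrm B}$ more. Both changes preserve
\eqref{eq:sales}--\eqref{eq:initial} and can only reduce the left
side of~\eqref{eq:customer}. The resulting plan satisfies the added
constraints, proving the claim.

\emph{Rounding.}
Round the coordinates of the chosen $\by$ independently. This is an
admissible rounding. Let $E$ be the event that $\bC$ exceeds a
budget. On $E$, stock nothing; otherwise stock $\bC$ and run the
threshold policy.

We show that $\PP(E\mid C_l)\le\varepsilon$ for every $l$. A budget
with $B'_e=0$ is never exceeded, since every $i\notin S$ with
$w_{ei}>0$ is large. If $B'_e>0$, exceeding budget $e$ implies
\[
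    \sum_{i\notin S\cup\{l\}}w_{ei}(C_i-y_i)
    >(\varepsilon-\delta)B'_e\ge\varepsilon B'_e/2,
\]
because $w_{el}(C_l-y_l)\le\delta B'_e$. The sum is independent of
$C_l$, has mean zero, and has variance at most
$\sum_{i\notin S}w_{ei}^2y_i\le\delta(B'_e)^2$. By Chebyshev's
inequality, the displayed event has probability at most
$4\delta/\varepsilon^2=\varepsilon/q$. A union bound over the
budgets gives the claim.

Let $R(\bc)$ be the expected revenue of the threshold policy from
$\bc$. Lemma~\ref{lem:lp} and~\eqref{eq:upper} give
$R(\bc)\le\Gamma+\sum_iV_{i1}(c_i)$. Since $V_{i1}\ge0$,
\[
    \EE[R(\bC)\one\{E\}]
    \le\varepsilon\Gamma+\varepsilon\sum_i\EE[V_{i1}(C_i)]
    =2\varepsilon\Gamma.
\]
By Lemmas~\ref{lem:lower} and~\ref{lem:upper}, the algorithm earns
at least
\[
    (1-2\varepsilon)\Gamma
    \ge\tfrac12(1-2\varepsilon)^2\OPT_{\mathrm B}
    \ge(\tfrac12-2\varepsilon)\OPT_{\mathrm B}.
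\]
There are at most $(n(T+1))^M$ guesses, so the running time is
polynomial.
\end{proof}

\section{Conclusion}

Choosing inventories and personalizing offers over a whole season
admits the same factor of $1/2$ as choosing products for one
customer. The thresholds are calibrated to the initial inventories,
and negative association is needed only when the inventories are
drawn.

Our optimality claim concerns Markov chain choice, since the
reduction in Appendix~\ref{app:tight} does not produce MNL types.
Under MNL, we match the single-customer guarantee of
\citet{elhousni2026}. That guarantee also allows a limit on the
number of displayed products, whereas ours does not. With such a
limit, an unsold product can displace another, and property (b) in
the proof of Lemma~\ref{lem:correlation} fails. Extending the
dynamic guarantee to display limits is a natural next question.

\begin{thebibliography}{99}\small

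\bibitem[Ahmadnejadsaein and El Housni(2025)]{ahmadnejadsaein2025}
M.~Ahmadnejadsaein and O.~El Housni. Adaptive two-sided assortment
optimization: Revenue maximization. Preprint, 2025.

\bibitem[Alaei et~al.(2012)]{alaei2012}
S.~Alaei, M.~Hajiaghayi, and V.~Liaghat. Online prophet-inequality
matching with applications to ad allocation. In \emph{EC}, 2012.

\bibitem[Aouad et~al.(2018)]{aouad2018}
A.~Aouad, R.~Levi, and D.~Segev. Greedy-like algorithms for dynamic
assortment planning under multinomial logit preferences.
\emph{Operations Research}, 66(5), 2018.

\bibitem[Arora et~al.(1998)]{arora1998}
S.~Arora, C.~Lund, R.~Motwani, M.~Sudan, and M.~Szegedy. Proof
verification and the hardness of approximation problems.
\emph{Journal of the ACM}, 45(3), 1998.

\bibitem[Bai et~al.(2025)]{bai2025}
Y.~Bai, O.~El Housni, P.~Rusmevichientong, and H.~Topaloglu.
Coordinated inventory stocking and assortment customization.
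\emph{Operations Research}, 73(6), 2025.

\bibitem[Blanchet et~al.(2016)]{blanchet2016}
J.~Blanchet, G.~Gallego, and V.~Goyal. A Markov chain approximation
to choice modeling. \emph{Operations Research}, 64(4), 2016.

\bibitem[D\'esir et~al.(2020)]{desir2020}
A.~D\'esir, V.~Goyal, D.~Segev, and C.~Ye. Constrained assortment
optimization under the Markov chain-based choice model.
\emph{Management Science}, 66(2), 2020.

\bibitem[Dong et~al.(2019)]{dong2019}
J.~Dong, A.~S. Simsek, and H.~Topaloglu. Pricing problems under the
Markov chain choice model. \emph{Production and Operations
Management}, 28(1), 2019.

\bibitem[Dubhashi et~al.(2007)]{dubhashi2007}
D.~Dubhashi, J.~Jonasson, and D.~Ranjan. Positive influence and
negative dependence. \emph{Combinatorics, Probability and
Computing}, 16(1), 2007.

\bibitem[El Housni and Hennebelle(2026)]{elhousni2026}
O.~El Housni and U.~Hennebelle. A unified framework for assortment
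optimization and matching under MNL choice. arXiv:2610.35389, 2026.

\bibitem[El Housni and Topaloglu(2023)]{elhousni2023}
O.~El Housni and H.~Topaloglu. Joint assortment optimization and
customization under a mixture of multinomial logit models: On the
value of personalized assortments. \emph{Operations Research},
71(4), 2023.

\bibitem[Epstein and Ma(2024)]{epstein2024}
B.~Epstein and W.~Ma. Optimizing inventory placement for a
downstream online matching problem. arXiv:2403.04598, 2024.

\bibitem[Feige(1998)]{feige1998}
U.~Feige. A threshold of $\ln n$ for approximating set cover.
\emph{Journal of the ACM}, 45(4), 1998.

\bibitem[Feige and Kilian(2000)]{feigekilian2000}
U.~Feige and J.~Kilian. Two-prover protocols---low error at
affordable rates. \emph{SIAM Journal on Computing}, 30(1), 2000.

\bibitem[Feldman et~al.(2026)]{feldman2026}
J.~Feldman, Y.~Huang, and H.~Zhang. Inventory and assortment
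optimization under general choice: A unified approximation
framework. arXiv:2611.05708, 2026.

\bibitem[Gallego et~al.(2015)]{gallego2015}
G.~Gallego, A.~Li, V.-A. Truong, and X.~Wang. Online resource
allocation with customer choice. arXiv:1511.01837, 2015.

\bibitem[Goyal et~al.(2023)]{goyal2023}
V.~Goyal, S.~Humair, O.~Papadigenopoulos, and A.~Zeevi. MNL-Prophet:
Sequential assortment selection under uncertainty.
arXiv:2308.05207, 2023.

\bibitem[Jiang(2023)]{jiang2023}
J.~Jiang. Constant approximation for network revenue management with
Markovian-correlated customer arrivals. arXiv:2305.05829, 2023.

\bibitem[Karp et~al.(1990)]{karp1990}
R.~M. Karp, U.~V. Vazirani, and V.~V. Vazirani. An optimal algorithm
for on-line bipartite matching. In \emph{STOC}, 1990.

\bibitem[Kulik et~al.(2013)]{kulik2013}
A.~Kulik, H.~Shachnai, and T.~Tamir. Approximations for monotone and
nonmonotone submodular maximization with knapsack constraints.
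\emph{Mathematics of Operations Research}, 38(4), 2013.

\bibitem[Liu and van Ryzin(2008)]{liu2008}
Q.~Liu and G.~van Ryzin. On the choice-based linear programming
model for network revenue management. \emph{Manufacturing \& Service
Operations Management}, 10(2), 2008.

\bibitem[Mahajan and van Ryzin(2001)]{mahajan2001}
S.~Mahajan and G.~van Ryzin. Stocking retail assortments under
dynamic consumer substitution. \emph{Operations Research}, 49(3),
2001.

\bibitem[Papadimitriou et~al.(2021)]{papadimitriou2021}
C.~Papadimitriou, T.~Pollner, A.~Saberi, and D.~Wajc. Online
stochastic max-weight bipartite matching: Beyond prophet
inequalities. In \emph{EC}, 2021.

\bibitem[Raz(1998)]{raz1998}
R.~Raz. A parallel repetition theorem. \emph{SIAM Journal on
Computing}, 27(3), 1998.

\bibitem[Rusmevichientong et~al.(2020)]{rusmevichientong2020}
P.~Rusmevichientong, M.~Sumida, and H.~Topaloglu. Dynamic assortment
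optimization for reusable products with random usage durations.
\emph{Management Science}, 66(7), 2020.

\bibitem[Samuel-Cahn(1984)]{samuelcahn1984}
E.~Samuel-Cahn. Comparison of threshold stop rules and maximum for
independent nonnegative random variables. \emph{Annals of
Probability}, 12(4), 1984.

\bibitem[Srinivasan(2001)]{srinivasan2001}
A.~Srinivasan. Distributions on level-sets with applications to
approximation algorithms. In \emph{FOCS}, 2001.

\bibitem[Sun and Udwani(2026)]{sunudwani2026}
S.~Sun and R.~Udwani. Dynamic assortment optimization under
arbitrary demand distributions: The uniform price setting.
arXiv:2611.18421, 2026.

\bibitem[Sun et~al.(2024)]{sun2024}
S.~Sun, R.~Udwani, and Z.-J.~M. Shen. A unified algorithmic
framework for dynamic assortment optimization under MNL choice.
arXiv:2404.03604, 2024.

\bibitem[Udwani(2025)]{udwani2025}
R.~Udwani. Submodular order functions and assortment optimization.
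\emph{Management Science}, 2025. arXiv:2107.02743.

\bibitem[Zhang et~al.(2026)]{zhang2026}
H.~Zhang, Y.~Li, and W.~T. Huh. Multi-capacity online assortment
optimization with consecutive stays under Markov chain choice.
arXiv:2610.27661, 2026.

\end{thebibliography}

\appendix
\section{Tightness of the factor $1/2$}\label{app:tight}

We adapt the coverage reduction of \citet{feige1998}, leaving most
questions blank in the spirit of \citet{feigekilian2000}. The
customer gadget sets one safe product against many rarely useful
expensive ones, as in the correlation-gap examples of
\citet{ahmadnejadsaein2025} and \citet{elhousni2026}. Notation in
this appendix is local.

\begin{theorem}\label{thm:tight}
For every $\delta>0$, it is NP-hard to approximate $\OPT$ within a
factor $1/2+\delta$, even with one customer and assortment menus.
Unless $\mathrm{NP}=\mathrm{RP}$, no randomized polynomial-time
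algorithm attains this factor in expectation.
\end{theorem}

\begin{proof}
Fix a small rational $\varepsilon\in(0,1)$ and put
$\eta=\varepsilon^6$.

\emph{A two-player game.}
By the PCP theorem \citep{arora1998}, there is a constant $\gamma>0$
for which it is NP-hard to distinguish satisfiable 3CNF formulas
from those in which every assignment violates at least a $\gamma$
fraction of the clauses. We may assume that each clause has three
distinct variables and that there are at least $1/\varepsilon$
clauses.

Give the first player a uniformly random clause, to be answered by
one of its seven satisfying assignments. With probability $\eta$,
give the second player a random variable of that clause; the players
win if they assign it the same value. Otherwise give the second
player a blank question with a single answer; the players then win.
The value of this game is $1$ in the first case and at most
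$1-\eta\gamma/3$ in the second.

The parallel repetition theorem \citep{raz1998} states that the
$R$-fold repetition of a game of value at most $1-\xi$ has value at
most $e^{-\omega R}$, where $\omega>0$ depends only on $\xi$ and the
answer sizes. Choose a constant $R$ that makes the value at most
$\varepsilon^8$ in the second case. In the repeated game, let
$u$ and $q$ be the two questions. The question $u$ is uniform on the
set $U$ of $R$-tuples of clauses. Each answer $\sigma$ to $u$
determines exactly one winning answer $\pi_{uq}(\sigma)$ to $q$.

For every $f:U\to\RR$,
\begin{equation}\label{eq:mixing}
    \Var\bigl(\EE[f(u)\mid q]\bigr)\le\eta\Var(f(u)).
\end{equation}
To see this, let $J\subseteq[R]$ be the set of nonblank coordinates,
and let $f=\sum_{A\subseteq[R]}f_A$ be the orthogonal (Efron--Stein)
decomposition of $f$. The question $q$ is generated from $(J,u_J)$
and fresh randomness. The left side of~\eqref{eq:mixing} is
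therefore at most
\[
    \Var\bigl(\EE[f(u)\mid J,u_J]\bigr)
    =\sum_{A\ne\emptyset}\PP(A\subseteq J)\,\EE[f_A^2]
    \le\eta\Var(f(u)).
\]

\emph{The instance.}
Create a safe product of price $1$, and a product $(u,\sigma)$ of
price $1/\varepsilon$ for every $u\in U$ and every answer $\sigma$
to $u$. Set $K=|U|+1$. After an initial state without a customer,
one customer of type $(q,D)$ arrives. Here $q$ is a random second
question, and $D$ contains each answer to $q$ independently with
probability $\varepsilon$. She first visits the safe product. She
then draws $u$ from its conditional law given $q$, visits in a fixed
order the products $(u,\sigma)$ with $\pi_{uq}(\sigma)\in D$, and
leaves. The lists for different $u$ are disjoint, so this walk is a
Markov chain. The instance has polynomial size because $R$ is
constant.

Given inventories, let $L_u$ be the set of answers $\sigma$ for
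which $(u,\sigma)$ is stocked, and put
\[
    X(q,D)=\PP\bigl(\pi_{uq}(L_u)\cap D\ne\emptyset\mid q,D\bigr).
\]
Showing the safe product earns $1$, and otherwise it is best to show
every other stocked product. The best expected revenue is thus
$\EE[\max\{1,X/\varepsilon\}]$ if the safe product is stocked and
$\EE[X/\varepsilon]$ if it is not.

\emph{The satisfiable case.}
Stock the safe product and the answers given by a satisfying
assignment. Then $X=1$ with probability $\varepsilon$ and $X=0$
otherwise, so $\OPT\ge2-\varepsilon$.

\emph{The unsatisfiable case.}
Take any feasible inventories. We have
$\EE|L_u|\le1+\varepsilon\le2$. Put $M=\varepsilon^{-2}$, and empty
every set with $|L_u|>M$. By Markov's inequality, this reduces
$\EE[X]$ by at most $2\varepsilon^2$, and hence reduces
$\EE[\max\{1,X/\varepsilon\}]$ by at most $2\varepsilon$.

For the remaining sets, let $\ell(q)=\EE[\,|L_u|\mid q]$. A union
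bound gives $\EE[X\mid q]\le\varepsilon\ell(q)$, so
\begin{equation}\label{eq:no_case}
    \max\{1,X/\varepsilon\}
    \le1+\varepsilon+\bigl|\ell(q)-\EE[\ell(q)]\bigr|
       +\bigl|X-\EE[X\mid q]\bigr|/\varepsilon.
\end{equation}
By~\eqref{eq:mixing}, the first absolute value has mean at most
$M\sqrt\eta=\varepsilon$.

For the last term, draw $u$ and $u'$ independently given $q$. Let
$E$ be the event that $\pi_{uq}(L_u)$ and $\pi_{u'q}(L_{u'})$
intersect. Disjoint sets meet $D$ independently, so
$\EE[\Var(X\mid q)]\le\PP(E)$. Now let the first player answer with
a random element of $L_u$. Let the second draw $u'$ given $q$ and
answer with the projection of a random element of $L_{u'}$. A player
whose set is empty answers arbitrarily. They win with probability at
least $\PP(E)/M^2$, so $\PP(E)\le M^2\varepsilon^8=\varepsilon^4$.
By the Cauchy--Schwarz inequality, the last term
of~\eqref{eq:no_case} has mean at most $\varepsilon$. Altogether,
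$\OPT\le1+5\varepsilon$.

For small $\varepsilon$, we have
$(1/2+\delta)(2-\varepsilon)>1+5\varepsilon$, which proves the first
claim. On these instances, the best revenue from given inventories
is computable in polynomial time and is at most $1/\varepsilon$. A
randomized $(1/2+\delta)$-approximation would therefore find
inventories worth more than $1+5\varepsilon$ with constant
probability in the satisfiable case, and never in the other case.
This would imply $\mathrm{NP}=\mathrm{RP}$.
\end{proof}

\end{document}
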